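\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbD}{\mathbb D}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sN}{\mathscr N}
\newcommand{\sC}{\mathscr C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
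\newcommand{\cW}{\mathcal W}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rig}{rig}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Intermediate extensions and rigid holonomic $\sD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a holonomic $\sD$-module on a smooth complex variety with $\Ext^1(M,M)=0$. Kontsevich has conjectured that $M$ is of extended motivic-exponential type. We show that this holds as soon as it holds for the composition factors of $M$ whose support has dimension at least two. This proves the conjecture for all curves and for all surfaces with nonzero first Betti number. We also classify these modules on the projective line in terms of the simple ones.
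\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex algebraic variety and let $M$ be a holonomic $\sD_X$-module, with arbitrary singularities. We call $M$ {\it rigid} if $\Ext^1(M,M)=0$.

\vskip5pt

In \cite{Ko} Kontsevich considers the class $\sE$ of {\it extended motivic-exponential} modules. These are built from the exponential modules $e^F\cO$ by direct and inverse images, subquotients and extensions. He conjectures that every rigid holonomic module belongs to $\sE$ \cite[Conj. 6]{Ko}. For a connection on a projective variety, this is a form of Simpson's conjecture on the geometric origin of rigid local systems \cite{Si}. In general, $M$ need not be semisimple, and the assertion concerns each of its composition factors.

\vskip5pt

Kanel-Belov--Fedorov have recently studied the conjecture on curves \cite{KF}. They prove it for every smooth connected curve other than $\bbP^1$, and for {\it simple} modules on $\bbP^1$. On the former curves, rigid modules turn out to be semisimple. This fails on $\bbP^1$, as the direct image of $\cO_{\bbA^1}$ shows, and their results leave the conjecture open in dimension one. In higher dimension there is an additional difficulty: a deformation of one composition factor may be obstructed by the others.

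\vskip5pt

In this article we treat, in any dimension, the composition factors supported on curves. Each of them is the intermediate extension $v_{!+}\cS$ of an irreducible connection $\cS$ on a smooth locally closed curve $v:U\to X$. Our main result is the following, cf. Thm. \ref{factors} and Thm. \ref{main}:

\vskip5pt

{\bf Theorem 1.} {\it Let $M$ be rigid and let $v_{!+}\cS$ be a composition factor of $M$ with one-dimensional support. After shrinking $U$, at least one of the following holds.
\begin{itemize}
\item[(i)] $\cS$ is a subquotient of a cohomology module of $v^!A$ or $v^+A$, for a composition factor $A$ of $M$ with $\dim\Supp A\geq 2$.
\item[(ii)] $U$ is a rational curve, and $\cS$ has index of rigidity $2$ and rational exponents.
\end{itemize}
If all composition factors $A$ of $M$ with $\dim\Supp A\geq 2$ belong to $\sE$, then so does $M$.}

\vskip5pt

The connections in (ii) lie in $\sE$ by the algorithm of Katz, Deligne and Arinkin \cite{Ka2,Ar}, in the form given by Sabbah \cite{Sa}. We obtain the following cases of the conjecture, cf. Cor. \ref{cases}:

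\vskip5pt

{\bf Theorem 2.} {\it A rigid holonomic $\sD_X$-module $M$ belongs to $\sE$ in each of the following situations.
\begin{itemize}
\item[(a)] $X$ is a curve or, more generally, $\dim\Supp M\leq 1$.
\item[(b)] $X$ is a connected surface with $H^1(X,\C)\neq 0$.
\item[(c)] $X$ has a morphism to a semi-abelian variety with fibres of dimension $\leq 1$.
\item[(d)] $X$ is a surface and the restriction of $M$ to some dense open subset lies in $\sE$.
\end{itemize}}

\vskip5pt

We do not prove the conjecture in full. On surfaces, what remains is the generic connection of $M$ when $H^1(X,\C)=0$. This case includes the cohomologically rigid local systems on projective surfaces with $b_1=0$, about which we prove nothing new.

\vskip5pt

The proof of Theorem 1 does not deform $\cS$ itself. We construct a possibly reducible connection $\cI$ on $U$, having $\cS$ as a composition factor, whose deformations are controlled by $\Ext^1(M,M)$. We pass from $\cI$ to $\cS$ by a variant of Mukai's lemma for sheaves on K3 surfaces \cite{Mu,HMS}. Irrational exponents are excluded by moving them along a $\Q$-linear map $\C/\Q\to\C$.

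\vskip5pt

In the final section we determine how the rigid modules on $\bbP^1$ are built from simple ones. For a simple holonomic module $S\not\simeq\cO$ let $d(S)=\dim\Ext^1(S,\cO)=\dim\Ext^1(\cO,S)$, and consider the universal extensions
$$0\to\cO^{d(S)}\to\Delta(S)\to S\to 0,\qquad 0\to S\to\nabla(S)\to\cO^{d(S)}\to 0.$$
If $S$ is rigid and $d(S)=1$, there is a unique uniserial module $P(S)$ with factors $S,\cO,S$. Our third result is the following, cf. Thm. \ref{class}:

\vskip5pt

{\bf Theorem 3.} {\it Let $M$ be holonomic on $\bbP^1$ and let $S_1,\dots,S_k$ be its distinct composition factors other than $\cO$. Then $M$ is rigid if and only if $\Ext^1(S_i,S_j)=0$ for all $i,j$ and $M\simeq M'\oplus P$, where
\begin{itemize}
\item[(i)] $M'$ is a direct sum of modules taken from a single one of the three lists
$$\{S_i\}_i,\qquad\{\cO,\Delta(S_i)\}_i,\qquad\{\cO,\nabla(S_i)\}_i;$$
\item[(ii)] $P=0$, or else $\sum_i d(S_i)=1$ and $P$ is a direct sum of copies of $P(S_i)$, for the index $i$ with $d(S_i)=1$.
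\end{itemize}}

\vskip5pt

For the simple rigid modules on $\bbP^1$ we refer to \cite{KF}. By localization \cite{BB}, Theorem 3 also describes the rigid modules of finite length over the reduction of $U(\mathfrak{sl}_2)$ at the trivial central character.

\vskip5pt

{\it Notations and Conventions.} Varieties are quasi-projective over $\C$. A {\it connection} is a vector bundle with an integrable connection. Modules are left modules, and $\Ext$ is computed among quasi-coherent $\sD$-modules. For a morphism $f$ of smooth varieties we have the adjoint pairs $(f^+,f_+)$ and $(f_!,f^!)$ on bounded holonomic complexes. They are exchanged by the duality $\bbD$. Our reference for this formalism is \cite[Ch. 1--3]{HTT}.

\section{Holonomic modules and the motivic-exponential class}

\subsection{Intermediate extensions}

Let $v:U\to X$ be an immersion of smooth varieties with $U$ affine and connected. For a connection $\cS$ on $U$, the complexes $v_!\cS$ and $v_+\cS$ are modules, and
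$$v_{!+}\cS:={\rm im}(v_!\cS\to v_+\cS).$$
This module is simple if $\cS$ is irreducible. Every simple holonomic module is of this form, and $U$ may be replaced by any dense affine open subset \cite[3.4]{HTT}.

We call $v$ {\it standard} if there is an open $X'\subset X$ in which $U$ is the zero locus of functions $t_1,\dots,t_c$ whose differentials are independent at every point of $X'$. Any $v$ becomes standard after shrinking $U$.

\subsection{The class $\sE$}

\begin{dfn}[cf. \cite{Ko}]
The class $\sE$ is the smallest class of holonomic modules on smooth varieties which contains $e^F\cO_Y=(\cO_Y,d+dF)$ for every smooth $Y$ and $F\in\cO(Y)$, and which is stable under subquotients, extensions and the functors $\cH^if_+$, $\cH^if^!$.
\end{dfn}

Allowing $f_!$ and $f^+$ as well could only enlarge the class, so our results also hold with that convention.

\begin{lemma}\label{classE}
Let $v:U\to X$ be as above.
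\begin{itemize}
\item[(i)] Holonomic modules with finite support lie in $\sE$. If a connection $\cS$ on $U$ lies in $\sE$, then so does $v_{!+}\cS$.
\item[(ii)] If $v$ is standard and $A\in\sE$, then $\cH^iv^+A\in\sE$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
A simple module with finite support is the direct image of the structure sheaf of a point, and $v_{!+}\cS\subset v_+\cS$. This gives (i).

For (ii), induction on $c$ reduces us to the inclusion $k$ of a smooth hypersurface $\{t=0\}$. Let $j$ be the inclusion of its complement. The kernel and the cokernel of $j_!j^+A\to j_+j^+A$ are the kernel and the cokernel of an endomorphism of a holonomic module, namely the unipotent nearby cycles \cite{Be}. Hence $j_!j^+A$ has the same composition factors as $j_+j^+A$, and so lies in $\sE$. The triangle $j_!j^+A\to A\to k_+k^+A$ shows that the cohomology modules of $k_+k^+A$ lie in $\sE$. It remains to apply $k^!$.
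\end{proof}

\section{Some results on connections over a curve}\label{curves}

\subsection{Notations}

In this section $U$ is a smooth connected affine curve, $C$ is its smooth completion and $\Sigma=C\setminus U$. Let $\cV$ be a connection on $U$. For $x\in\Sigma$ with local parameter $t$ we put $\cV_x=\cV\otimes\C((t))$. We write $H^i(\cV)$ and $H^i(\cV_x)$ for the de Rham cohomology groups. They are finite dimensional, they vanish for $i\neq 0,1$, and $\dim H^0(\cV_x)=\dim H^1(\cV_x)$, cf. \cite[2.9]{Ka1}. One has $\Ext^i(\cV,\cW)=H^i(\cHom(\cV,\cW))$.

Let $H^1_c(\cV)$ and $H^2_c(\cV)$ be the kernel and the cokernel of the map
$$\Big(\bigoplus_{x\in\Sigma}\cV_x\Big)\big/\cV(U)\longrightarrow\Big(\bigoplus_{x\in\Sigma}\cV_x\,dt\Big)\big/(\cV\otimes\Omega^1)(U)$$
induced by the connection. Short exact sequences of connections give long exact sequences for $H^*_c$, and there is an exact sequence
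\begin{equation}\label{les}
H^1_c(\cV)\to H^1(\cV)\to\bigoplus_{x\in\Sigma}H^1(\cV_x)\to H^2_c(\cV)\to 0.
\end{equation}
By Serre duality, the sum of residues identifies the above two-term complex with the linear dual of the de Rham complex of $\cV^\vee$. Thus
\begin{equation}\label{dual}
H^i_c(\cV)\simeq H^{2-i}(\cV^\vee)^*.
\end{equation}
We let $H^1_!(\cV)$ be the image of $H^1_c(\cV)\to H^1(\cV)$.

The {\it index of rigidity} \cite{Ka2,BE} is
$$\rig(\cV):=\chi(\cEnd\,\cV)+\sum_{x\in\Sigma}\dim H^0(\cEnd\,\cV_x),$$
where $\chi=\dim H^0-\dim H^1$. From \eqref{les} and \eqref{dual} we get
\begin{equation}\label{rig}
\rig(\cV)=2\dim\End(\cV)-\dim H^1_!(\cEnd\,\cV).
\end{equation}
This number is even. Indeed, under \eqref{dual} the map $H^1_c(\cEnd\,\cV)\to H^1(\cEnd\,\cV)$ is the bilinear form $(a,b)\mapsto\sum_x\res_x\tr(a_x\nabla b_x)$. It is alternating, because $d\tr(a_xb_x)$ has no residue, so its rank is even.

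\vskip5pt

By the Levelt--Turrittin theorem, $\cV_x$ becomes, over some $\C((t^{1/e}))$, a direct sum of unipotent connections twisted by rank one connections $d+dq+\alpha\,dt/t$ with $\alpha\in\C$. Grouping the summands by the class of the exponent $\alpha$ modulo $\Q$ is compatible with Galois descent. This gives a decomposition
$$\cV_x=\bigoplus_{a\in\C/\Q}\cV_{x,a},$$
which is functorial and exact in $\cV$. We say that $\cV$ has {\it rational exponents} if $\cV_x=\cV_{x,0}$ for all $x\in\Sigma$, i.e. if its formal monodromies are quasi-unipotent.

There are no nonzero morphisms, hence no nontrivial extensions, between summands with different $a$. A class $\xi\in\Ext^1(\cV,\cW)$ therefore has local components
$$\xi_x=\sum_a\xi_{x,a}\in H^1(\cHom(\cV,\cW)_x)=\bigoplus_aH^1(\cHom(\cV_{x,a},\cW_{x,a})).$$

We will use the following known theorem, cf. \cite{Sa}. It rests on the algorithm of \cite{Ka2,Ar}, and on the equivalence between index $2$ and rigidity in the sense of Katz \cite{BE}.

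\begin{thm}\label{KAS}
Let $\cS$ be an irreducible connection on an affine open $U\subset\bbP^1$, with $\rig(\cS)=2$ and rational exponents. Over a dense open subset of $U$, it is a subquotient of $\cH^if_+(e^F\cO_Y)$ for some smooth $Y$, some $f:Y\to U$, some $F\in\cO(Y)$ and some $i$. In particular $\cS\in\sE$.
\end{thm}

\subsection{Composition factors}

The next lemma is the analogue of Mukai's lemma \cite{Mu}. Its application to an isotypic subobject follows \cite{HMS}.

\begin{lemma}\label{mukai}
Let $0\to\cA\to\cV\to\cB\to 0$ be an exact sequence of connections with $\Hom(\cA,\cB)=0$. If $H^1_!(\cEnd\,\cV)=0$, then $H^1_!(\cEnd\,\cA)=H^1_!(\cEnd\,\cB)=0$.
\end{lemma}

\begin{proof}
Let $\cP\subset\cEnd\,\cV$ be the subconnection of endomorphisms preserving $\cA$. We have exact sequences
$$0\to\cHom(\cB,\cA)\to\cP\to\cEnd\,\cA\oplus\cEnd\,\cB\to 0,$$
$$0\to\cP\to\cEnd\,\cV\to\cHom(\cA,\cB)\to 0.$$
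By the second one, $H^1(\cP)\to H^1(\cEnd\,\cV)$ is injective, so $H^1_!(\cP)=0$. By \eqref{dual} we have $H^2_c(\cHom(\cB,\cA))=\Hom(\cA,\cB)^*=0$. The first sequence then shows that $H^1_c(\cP)$ surjects onto $H^1_c(\cEnd\,\cA\oplus\cEnd\,\cB)$. Hence the same holds for $H^1_!$.
\end{proof}

\begin{prop}\label{JH}
Let $\cV\neq 0$ and suppose that $H^1_!(\cEnd\,\cV)=0$. Then $C\simeq\bbP^1$, and $\rig(\cS)=2$ for every composition factor $\cS$ of $\cV$.
\end{prop}

\begin{proof}
The trace exhibits $\cO_U$ as a direct summand of $\cEnd\,\cV$, and $H^1_!(\cO_U)=H^1_{\rm dR}(C)$. So $C$ has genus zero.

For the second assertion we use induction on the rank. Let $\cS\subset\cV$ be irreducible and let $\cA\subset\cV$ be the largest subconnection all of whose composition factors are isomorphic to $\cS$. Then $\Hom(\cA,\cV/\cA)=0$, so Lemma \ref{mukai} applies. The induction hypothesis takes care of $\cV/\cA$, and \eqref{rig} gives $\rig(\cA)>0$.

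If $\cA$ has length $r$, then $\cEnd\,\cA$ is an iterated extension of $r^2$ copies of $\cEnd\,\cS$. Since $\chi$ is additive and $H^0$ is left exact, $\rig(\cA)\leq r^2\rig(\cS)$. Thus $\rig(\cS)$ is positive. It is also even and at most $2$ by \eqref{rig}.
\end{proof}

\subsection{Exponents}

We consider the following condition on a connection $\cV$.

\vskip5pt

(R) \hskip5pt If $\xi\in\Ext^1(\cV,\cV)$ satisfies $\xi_{x,0}=0$ for all $x\in\Sigma$, then $\xi=0$.

\begin{prop}\label{condR}
Suppose that $\cV\neq 0$ satisfies {\rm (R)}. Then $C\simeq\bbP^1$, and every composition factor of $\cV$ has index of rigidity $2$ and rational exponents.
\end{prop}

\begin{proof}
By \eqref{les}, condition (R) implies $H^1_!(\cEnd\,\cV)=0$. In view of Prop. \ref{JH}, it remains to show that $\cV$ has rational exponents.

Let $\varphi:\C/\Q\to\C$ be a $\Q$-linear map. For a connection $\cW$ on $U$, let $\sigma_x$ be the horizontal endomorphism of $\cW_x$ which acts on $\cW_{x,a}$ by the scalar $\varphi(a)$. We claim that
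\begin{equation}\label{fuchs}
\sum_{x\in\Sigma}\tr(\sigma_x\,|\,\cW_x)=0.
\end{equation}
Let $\omega$ be the connection form of $\det\cW$ with respect to a nonzero rational section. Its residues on $U$ are integers. At $x\in\Sigma$ its residue is congruent modulo $\Q$ to the sum of the exponents of $\cW_x$. So the left hand side of \eqref{fuchs} equals $\varphi(\sum_{x\in C}\res_x\omega)$, which is zero.

Now consider the classes $\sigma_x\,dt/t\in H^1(\cEnd\,\cV_x)$. Their image in $H^2_c(\cEnd\,\cV)=\End(\cV)^*$ is the linear form $h\mapsto\sum_x\tr(\sigma_xh)$. Let $\cV=\bigoplus_\lambda\cV^\lambda$ be the decomposition into generalized eigenspaces of $h\in\End(\cV)$. Since $\sigma_x$ commutes with $h$,
$$\sum_x\tr(\sigma_xh)=\sum_\lambda\lambda\sum_x\tr(\sigma_x\,|\,\cV^\lambda_x)=0$$
by \eqref{fuchs}. According to \eqref{les} there is a class $\xi\in\Ext^1(\cV,\cV)$ with $\xi_x=\sigma_x\,dt/t$ for all $x$. It satisfies $\xi_{x,0}=0$, so $\xi=0$ by (R).

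The residue pairing of $\xi_x$ with the projector onto $\cV_{x,a}$ equals $\varphi(a)\dim\cV_{x,a}$. This number vanishes for every $\varphi$, and therefore $\cV_{x,a}=0$ for $a\neq 0$.
\end{proof}

\section{Rigid modules in arbitrary dimension}

We now apply section \ref{curves} to an immersion $v:U\to X$ of a smooth connected affine curve into a smooth variety.

\subsection{Extending classes across the boundary}

\begin{lemma}\label{extend}
Let $\cQ,\cK$ be connections on $U$ and let $\zeta\in\Ext^1(\cQ,\cK)$ satisfy $\zeta_{x,0}=0$ for all $x\in\Sigma$. Then $v_+\zeta$ factors as
$$v_+\cQ\stackrel{\tilde\zeta}{\longrightarrow}v_!\cK[1]\longrightarrow v_+\cK[1],$$
where the second arrow is the canonical one.
\end{lemma}

\begin{proof}
Let $C'\subset C$ be the normalization of the closure of $U$ in $X$. Then $v=\nu\circ j$ with $j:U\to C'$ open and $\nu$ finite. Since $\nu_!=\nu_+$, it suffices to prove the lemma for $j$.

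Let $i$ be the inclusion of $C'\setminus U$ and put $B=i^+j_+$. For a connection $\cV$ there is a functorial triangle $j_!\cV\to j_+\cV\to i_+B(\cV)$. The cohomology of $B(\cV)$ lies in degrees $-1$ and $0$. At a point $x$ it has dimension $\dim H^0(\cV_x)$ in both degrees, by \cite[2.9.8]{Ka1} and duality.

Let $0\to\cK\to\cW\to\cQ\to 0$ represent $\zeta$. Horizontal sections of $\cW_x$ lie in $\cW_{x,0}$, and $\cW_{x,0}\simeq\cK_{x,0}\oplus\cQ_{x,0}$ by hypothesis. Counting dimensions in
$$0\to\cH^{-1}B(\cK)\to\cH^{-1}B(\cW)\to\cH^{-1}B(\cQ)\to\cH^0B(\cK),$$
we see that the last map is zero. Thus $B(\zeta):B(\cQ)\to B(\cK)[1]$ is zero on cohomology. Being a morphism in a derived category of vector spaces, it is zero. By functoriality, the composite of $j_+\zeta$ with $j_+\cK[1]\to i_+B(\cK)[1]$ vanishes, and the triangle yields $\tilde\zeta$.
\end{proof}

\begin{lemma}\label{lift}
Let $c:\cK\to\cQ$ be a morphism of connections with image $\cI$. Write $c=\iota\circ\pi$ with $\pi:\cK\to\cI$ and $\iota:\cI\to\cQ$. Suppose that
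\begin{equation}\label{homs}
\Hom(\ker c,\cQ)=0\qquad\text{and}\qquad\Hom(\cI,\cQ/\cI)=0.
\end{equation}
\begin{itemize}
\item[(i)] The map $\Ext^1(\cI,\cI)\to\Ext^1(\cK,\cQ)$, $\xi\mapsto\iota\xi\pi$, is injective.
\item[(ii)] Let $\xi\in\Ext^1(\cI,\cI)$ with $\xi_{x,0}=0$ for all $x$. Then $\xi=\pi\zeta\iota$ for some $\zeta\in\Ext^1(\cQ,\cK)$ with $\zeta_{x,0}=0$ for all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Both maps in $\Ext^1(\cI,\cI)\to\Ext^1(\cI,\cQ)\to\Ext^1(\cK,\cQ)$ are injective by \eqref{homs}. This proves (i).

Let $\cF=\cHom(\cQ,\cK)$ and let $\cR$ be the kernel of the surjection $\cF\to\cEnd\,\cI$, $g\mapsto\pi g\iota$. It is an extension of $\cHom(\cQ/\cI,\cI)$ by $\cHom(\cQ,\ker c)$. So $H^2_c(\cR)=0$ by \eqref{dual} and \eqref{homs}.

Since $H^2(\cR)=0$, the class $\xi$ lifts to some $\zeta'\in H^1(\cF)$. The component $\zeta'_{x,0}\in H^1(\cF_x)$ maps to $\xi_{x,0}=0$, and so comes from some $r_x\in H^1(\cR_x)$. By \eqref{les} there is $r\in H^1(\cR)$ with these local components. Subtracting the image of $r$ from $\zeta'$ gives the required $\zeta$.
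\end{proof}

\subsection{Composition factors supported on a curve}

\begin{thm}\label{factors}
Let $M$ be a rigid holonomic $\sD_X$-module and let $T$ be a composition factor with one-dimensional support. Then $T=v_{!+}\cS$, for a standard immersion $v:U\to X$ and an irreducible connection $\cS$, where at least one of the following holds.
\begin{itemize}
\item[(i)] $\cS$ is a subquotient of some $\cH^iv^!A$ or $\cH^iv^+A$, for a composition factor $A$ of $M$ with $\dim\Supp A\geq 2$.
\item[(ii)] $U$ is rational, $\rig(\cS)=2$ and $\cS$ has rational exponents.
\end{itemize}
\end{thm}

\begin{proof}
Let $\Gamma=\Supp T$. Choose an affine open $u:X'\to X$ meeting $\Gamma$, and write $k:U=\Gamma\cap X'\to X'$ and $v=u\circ k$. Taking $X'$ small, we may assume the following.
\begin{itemize}
\item The curve $U$ is smooth and $v$ is standard.
\item Every composition factor of $M$ whose support meets $X'$ has either support $\Gamma$ or support of dimension $\geq 2$.
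\item For every composition factor $A$, all $\cH^iv^!A$ and $\cH^iv^+A$ are connections.
\end{itemize}
Then $T=v_{!+}\cS$ with $\cS=v^!T$. Let $\sN$ be the Serre subcategory of connections on $U$ generated by the $\cH^iv^!A$ and $\cH^iv^+A$ with $\dim\Supp A\geq 2$. Assertion (i) says that $\cS\in\sN$. We suppose $\cS\notin\sN$ and prove (ii).

\vskip5pt

{\it Step 1: construction of $\cI$.} Put $M'=u^+M$, $\cK_1=\cH^0k^!M'$ and $\cQ_1=\cH^0k^+M'$. Thus $k_+\cK_1$ is the largest submodule, and $k_+\cQ_1$ the largest quotient, of $M'$ supported on $U$. By Kashiwara's equivalence the composite $k_+\cK_1\to M'\to k_+\cQ_1$ comes from a morphism $c_1:\cK_1\to\cQ_1$.

Let $\cS'\notin\sN$ be an irreducible connection and let $m$ be the multiplicity of $k_+\cS'$ in $M'$. On modules supported on $U$, the functors $k^!$ and $k^+$ are exact and inverse to $k_+$. On the other composition factors of $M'$, their cohomology lies in $\sN$. By d\'evissage, $\cS'$ does not occur in $\cH^ik^!M'$ or $\cH^ik^+M'$ for $i\neq 0$, and it occurs exactly $m$ times in $\cK_1$ and in $\cQ_1$. It follows that $k_+\cS'$ does not occur in the kernel of $M'\to k_+\cQ_1$. Hence $\cS'$ occurs neither in the kernel nor in the cokernel of $c_1$. In other words, this kernel and cokernel lie in $\sN$, and $\cS$ occurs in the image of $c_1$.

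Let $\cK\subset\cK_1$ be the smallest subconnection with $\cK_1/\cK\in\sN$. Let $\cQ$ be the quotient of $\cQ_1$ by its largest subconnection in $\sN$. Then $\cK$ has no nonzero quotient in $\sN$, and $\cQ$ has no nonzero subobject in $\sN$. The induced morphism $c:\cK\to\cQ$ still has kernel and cokernel in $\sN$. Therefore \eqref{homs} holds, and $\cS$ is a composition factor of $\cI={\rm im}(c)$.

\vskip5pt

{\it Step 2: $\cI$ satisfies {\rm (R)}.} Let $\xi\in\Ext^1(\cI,\cI)$ with $\xi_{x,0}=0$ for all $x$. Choose $\zeta$ as in Lemma \ref{lift}(ii) and then $\tilde\zeta$ as in Lemma \ref{extend}. By adjunction, the maps $M'\to k_+\cQ$ and $k_+\cK\to M'$ extend to maps $M\to v_+\cQ$ and $v_!\cK\to M$. The composite
$$M\longrightarrow v_+\cQ\stackrel{\tilde\zeta}{\longrightarrow}v_!\cK[1]\longrightarrow M[1]$$
is an element of $\Ext^1(M,M)$, so it is zero. Restrict it to $X'$ and compose with $k_+\cK\to M'$ and $M'[1]\to k_+\cQ[1]$. We obtain $k_+(c\zeta c)=0$, whence $c\zeta c=0$ in $\Ext^1(\cK,\cQ)$. But $c\zeta c=\iota\xi\pi$, so $\xi=0$ by Lemma \ref{lift}(i).

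\vskip5pt

Assertion (ii) now follows from Prop. \ref{condR}.
\end{proof}

\begin{thm}\label{main}
Let $M$ be a rigid holonomic $\sD_X$-module. If all composition factors $A$ of $M$ with $\dim\Supp A\geq 2$ lie in $\sE$, then $M\in\sE$.
\end{thm}

\begin{proof}
Since $\sE$ is stable under extensions, it suffices to treat the remaining composition factors. Those with finite support lie in $\sE$. The others are of the form $v_{!+}\cS$ as in Thm. \ref{factors}. In case (i) we have $\cS\in\sE$ by the hypothesis and Lemma \ref{classE}(ii). In case (ii) we have $\cS\in\sE$ by Thm. \ref{KAS}. We conclude by Lemma \ref{classE}(i).
\end{proof}

\subsection{Cases of the conjecture}

\begin{lemma}\label{twist}
Let $M$ be rigid and let $Z$ be an irreducible component of $\Supp M$. There is a dense smooth open $Z^\circ\subset Z$ such that $H^1(X,\C)\to H^1(Z^\circ,\C)$ is zero.
\end{lemma}

\begin{proof}
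Choose $Z^\circ$ such that, in a neighbourhood of $Z^\circ$, the module $M$ is the direct image of a connection $\cV\neq 0$ on $Z^\circ$. A class $\eta\in H^1(X,\C)$ is a self-extension of $\cO_X$. Its tensor product with $M$ is a self-extension of $M$, which splits. Hence $\eta|_{Z^\circ}\otimes{\rm id}$ vanishes in $H^1_{\rm dR}(Z^\circ,\cEnd\,\cV)$. Taking the trace gives $\eta|_{Z^\circ}=0$.
\end{proof}

\begin{cor}\label{cases}
A rigid holonomic module $M$ lies in $\sE$ in each of the situations {\rm (a)--(d)} of Theorem 2.
\end{cor}

\begin{proof}
In case (a) the hypothesis of Thm. \ref{main} is empty.

In case (b), the group $H^1(X,\C)$ injects into the first cohomology of any dense open subset. So $\Supp M\neq X$ by Lemma \ref{twist}, and (a) applies.

In case (c), let $f:X\to G$ be the given morphism and let $Z^\circ$ be as in Lemma \ref{twist}. If $f$ were not constant on $Z^\circ$, some invariant $1$-form on $G$ would have a nonzero pullback to $Z^\circ$. This pullback has logarithmic poles at infinity, so its cohomology class is nonzero \cite[3.2.13, 3.2.14]{De}. This contradicts the lemma. Thus each component of $\Supp M$ lies in a fibre of $f$, and (a) applies.

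In case (d), the composition factors with two-dimensional support are intermediate extensions of subquotients of the restriction of $M$ to a small open subset. They lie in $\sE$ by Lemma \ref{classE}(i), and Thm. \ref{main} applies.
\end{proof}

\section{The projective line and the $\mathfrak{sl}_2$-case}

From now on $X=\bbP^1$. Let $R$ be the reduction of $U(\mathfrak{sl}_2)$ at the trivial central character. Taking global sections identifies quasi-coherent $\sD_X$-modules with $R$-modules \cite{BB}. Holonomic modules correspond to modules of finite length, and $\cO$ corresponds to the trivial module $\C$.

\subsection{Extensions between simple modules}

The covering of $\bbP^1$ by two affine lines shows that $\Ext^i=0$ for $i>2$. We have $\Ext^i(\cO,\cO)=H^i(\bbP^1,\C)$. For holonomic $S$, Poincar\'e duality says that the Yoneda pairing
\begin{equation}\label{PD}
\Ext^{2-i}(S,\cO)\times\Ext^i(\cO,S)\longrightarrow\Ext^2(\cO,\cO)=\C
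\end{equation}
is perfect.

\begin{lemma}\label{ext}
Let $S,S'$ be simple holonomic modules with $S\not\simeq\cO$.
\begin{itemize}
\item[(i)] $\Ext^2(S,S')=\Ext^2(S',S)=0$.
\item[(ii)] $\dim\Ext^1(S,S')=\dim\Ext^1(S',S)$.
\end{itemize}
\end{lemma}

\begin{proof}
View $S$ as an $R$-module and let $E=\Ext^2_R(S,R)$. By right exactness, $\Ext^2_R(S,-)=E\otimes_R-$. For suitable good filtrations, $\gr E$ is a subquotient of $\Ext^2_{\gr R}(\gr S,\gr R)$. The latter has finite support, because $\gr R$ is the ring of functions on a normal surface. So $E$ is finite dimensional, and hence a direct sum of trivial modules. Now $E\otimes_R\C=\Ext^2(S,\cO)=\Hom(\cO,S)^*=0$. Thus $E=0$, and (i) follows by applying $\bbD$.

For (ii) it suffices, by (i), to show that the Euler form $\langle A,B\rangle=\sum_i(-1)^i\dim\Ext^i(A,B)$ is symmetric. For a small affine open $j:U\to\bbP^1$, the classes of $S$ and $S'$ are combinations of classes $[j_+\cV]=[j_!\cV]$ of connections and of classes $[\delta_x]$ of simple modules supported at $x\notin U$. We have $\langle\delta_x,j_+\cV\rangle=0=\langle j_!\cV,\delta_x\rangle$, and the $\delta_x$ are orthonormal. Finally $\langle j_+\cV,j_+\cW\rangle=\chi(\cHom(\cV,\cW))$. This is symmetric, since a connection and its dual have the same Euler characteristic by \eqref{dual} and the vanishing of the local Euler characteristics.
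\end{proof}

Let $S_0=\cO,S_1,\dots,S_k$ be distinct simple holonomic modules and let $\sC$ be the Serre subcategory they generate. Consider the quiver with vertices $0,\dots,k$ and with $\dim\Ext^1(S_i,S_j)$ arrows from $i$ to $j$. It has no loop at $0$. For a representation $(V_i)$ we put $W=\bigoplus_{i\geq 1}V_i^{d(S_i)}$. The arrows leaving and entering the vertex $0$ then combine to two maps
$$a:V_0\to W,\qquad b:W\to V_0.$$

\begin{prop}\label{quiver}
The category $\sC$ is equivalent to the category of finite dimensional nilpotent representations of this quiver which satisfy $ba=0$.
\end{prop}

\begin{proof}
By \cite{Ga1}, $\sC$ is the category of finite dimensional nilpotent modules over a quotient of the completed path algebra. The space of minimal relations is dual to $\bigoplus\Ext^2_{\sC}(S_i,S_j)$, and their quadratic parts are dual to the Yoneda product, cf. \cite{Bo}. Since $\sC$ is closed under extensions, $\Ext^2_\sC$ injects into $\Ext^2$. By Lemma \ref{ext}(i) there is at most one relation $\rho$, and it consists of paths from $0$ to $0$.

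If no arrow leaves $0$, there is nothing to prove. Otherwise write $\rho=\sum_rb'_ra_r$, where the $a_r$ are the arrows leaving $0$. Since \eqref{PD} is perfect, the linear parts of the $b'_r$ form a basis of the space spanned by the arrows entering $0$. We may therefore use the $b'_r$ in place of these arrows as topological generators, and the relation becomes $ba=0$.
\end{proof}

Suppose that there are no arrows among the vertices $1,\dots,k$. Then $\Delta(S_i)$ is the representation with $V_i=\C$, $V_j=0$ for $j\neq 0,i$, $a=0$ and $b$ bijective. For $\nabla(S_i)$ the roles of $a$ and $b$ are exchanged. If $\sum_id(S_i)=1$, then the component of the vertex $0$ is $0\rightleftarrows i$, with the relation $ba=0$. In this case $P(S_i)$ is both the projective cover and the injective hull of $S_i$ in $\sC$.

\subsection{A classification result}

\begin{thm}\label{class}
The rigid holonomic modules on $\bbP^1$ are exactly those listed in Theorem 3.
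\end{thm}

\begin{proof}
View $M$ as a representation as in Prop. \ref{quiver}, with $V_i\neq 0$ for $i\geq 1$. Consider the scheme of all representations on the spaces $V_i$ which satisfy $ba=0$, nilpotent or not. Its tangent space at $M$, modulo the tangent space to the orbit of $\prod{\rm GL}(V_i)$, is $\Ext^1(M,M)$. In particular, the orbit of a rigid module is open \cite{Ga2}.

\vskip5pt

Suppose that $M$ is rigid. All nearby representations are isomorphic to $M$, so on them every oriented cycle has trace zero. If there were an arrow between vertices $i,j\geq 1$, Lemma \ref{ext}(ii) would give an oriented cycle of length at most two avoiding $0$. Its arrows do not appear in the relation, so a small perturbation would make its trace nonzero. Hence $\Ext^1(S_i,S_j)=0$ for all $i,j\geq 1$.

Assume that $ab\neq 0$. Let $e$ be the projector of $W$ onto one of its $\sum_id(S_i)$ summands. For $g\in{\rm GL}(W)$ the pair $(ga,bg^{-1})$ satisfies the relation, and $\tr(e\,gabg^{-1})$ is the trace of an oriented cycle. It vanishes for $g$ near $1$, hence for all $g$. The conjugates of the nonzero nilpotent endomorphism $ab$ span $\mathfrak{sl}(W)$, so $e$ is a scalar. This means that $\sum_id(S_i)=1$. A vector not killed by $ab$ then generates a copy of $P(S_i)$, which splits off. Repeating this, we get $M=M'\oplus P$, where $P$ is as in the theorem and $M'$ is rigid with $ab=0$.

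We now consider $M'$. If $V_0=0$, then $M'$ belongs to the first list. Let $V_0\neq 0$. If $a$ and $b$ were both nonzero, we could choose $a':V_0\to{\rm im}(a)$ with $a'b\neq 0$. The representations $(a+\varepsilon a',b)$ satisfy the relation and are not isomorphic to $M'$ for $\varepsilon\neq 0$, a contradiction. So $a=0$ or $b=0$.

If $a=0$, then $b$ is injective, since otherwise we could perturb $a$ to a nonzero map into $\ker b$. Choosing a complement of $b(W)$ in $V_0$ exhibits $M'$ as a direct sum of copies of $\cO$ and of the $\Delta(S_i)$. Dually, if $b=0$, then $a$ is surjective and we obtain the third list.

\vskip5pt

Conversely, suppose that $M=M'\oplus P$ is as in the theorem. The summand $P$ is projective and injective in $\sC$, so it suffices to show that $M'$ is rigid. If $V_0=0$, the scheme of representations is a point. If $a=0$ and $b$ is injective, a tangent vector $(a',b')$ satisfies $ba'=0$, hence $a'=0$. Moreover $b'=hb$ for some $h\in\End(V_0)$, so the vector is tangent to the orbit. The third case is dual.
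\end{proof}

For example, let $k=1$ and $S_1=\delta_\infty$, so that $d(S_1)=1$. Then $\sC$ is the principal block of the BGG category of $\mathfrak{sl}_2$. The modules $\Delta(S_1)$ and $\nabla(S_1)$ are $j_!\cO_{\bbA^1}$ and $j_+\cO_{\bbA^1}$, and $P(S_1)$ is the big projective module. The theorem shows that $P(\delta_\infty)\oplus\delta_\infty$ is rigid, whereas $P(\delta_\infty)\oplus\delta_0$ is not.

\end{document}
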